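\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Stable intersection and robust tangency: short proofs]{Short proofs of Asaoka's theorems on stable intersection of Cantor sets and robust tangency of the largest codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C29, Secondary: 28A80}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Asaoka:
\begin{enumerate}
\item regular Cantor sets can intersect $C^1$-stably in every dimension greater than one, with almost optimal box dimensions;
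\item every manifold of dimension at least four carries a $C^2$-robust homoclinic tangency of the largest codimension.
\end{enumerate}
Both reduce to the fact that one blender, the product of two given ones, meets one disk. The example for (2) is a small perturbation of a single affine horseshoe with diagonal linear part.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Blenders}
A \emph{blender} is a hyperbolic set whose stable set robustly meets an open family of disks, although these disks have too few dimensions to be transverse to any stable manifold. The notion is due to Bonatti and D\'iaz \cite{BD96}; see also \cite{BDV,BBD16}. Blenders with several central directions are obtained from a covering condition on the central dynamics \cite{NP12,BKR14}.

Asaoka \cite{As22} showed that the stable sets of two blenders can meet each other robustly, and he derived Theorems A and B below. The purpose of this note is to prove both theorems, in full, by a much shorter argument. Apart from the contraction principle, we quote only two textbook facts, which are stated in Section \ref{ss:horseshoe}.

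\subsection{Stable intersection of regular Cantor sets}
Let $K\subset\RR^d$ be the union of finitely many, and at least two, disjoint non-empty compact sets $K_i$. Let $f$ be a $C^r$ self-map of $\RR^d$ which expands distances uniformly on each $K_i$ and satisfies $K\subset\Int f(K_i)$ for all $i$. Then
\[
 \Lambda^s(K,f)=\bigcap_{n\ge0}f^{-n}(K)
\]
is a \emph{$C^r$-regular Cantor set}; we need no others. Two such sets $\Lambda^s(K,f)$ and $\Lambda^s(K',f')$ have \emph{$C^r$-stable intersection} if $\Lambda^s(K,g)$ meets $\Lambda^s(K',g')$ whenever $g$ and $g'$ are sufficiently $C^r$-close to $f$ and $f'$.

On the line, $C^2$-stable intersections go back to Newhouse \cite{Ne74}, and Moreira and Yoccoz \cite{MY01} proved that they are abundant. By a theorem of Moreira \cite{Mo11}, none of them is $C^1$-stable. The situation changes from dimension two on.

\begin{thmA}[Asaoka \cite{As22}]
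Let $l,m\ge1$ be integers and let $\delta>0$. Then $\RR^{l+m}$ contains two $C^\infty$-regular Cantor sets with $C^1$-stable intersection whose upper box dimensions are less than $l+\delta$ and $m+\delta$, respectively.
\end{thmA}

For $C^{1+\alpha}$ perturbations, criteria in higher dimension have since been given by Nassiri and Zareh Bidaki \cite{NZ}.

\subsection{Homoclinic tangency of large codimension}
A \emph{basic set} is a compact, locally maximal, topologically transitive hyperbolic set. A basic set $\Lambda$ of a diffeomorphism of a $d$-manifold has a \emph{homoclinic tangency of codimension $c\ge1$} if there are $p,p'\in\Lambda$ and $z\in W^s(p)\cap W^u(p')$ with
\[
 \dim\bigl(T_zW^s(p)+T_zW^u(p')\bigr)=d-c .
\]
Necessarily $c\le\lfloor d/2\rfloor$. The tangency is \emph{$C^2$-robust} if the continuation of $\Lambda$ has a tangency of codimension $c$ for every $C^2$-close diffeomorphism. Barrientos and Raibekas \cite{BR17} found the first robust examples with $c\ge2$, and asked about the case $d=4$, $c=2$. The answer is contained in the following theorem.

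\begin{thmB}[Asaoka \cite{As22}]
On every manifold of dimension $d\ge4$, some $C^\infty$ diffeomorphism has a basic set with a $C^2$-robust homoclinic tangency of codimension $\lfloor d/2\rfloor$.
\end{thmB}

For later work on such tangencies, see Mints \cite{Mi24}, Mints and Turaev \cite{MT26}, and Yamamoto \cite{Ya26}. We know of no proof of Theorem A or B other than the original one.

\subsection{Outline of the proofs}
The argument of \cite{As22} follows two blenders at once, by means of a calculus of skewed rectangles and cone conditions. For Theorem B it also builds two different horseshoes, merges them into one basic set, and corrects a connecting map by high iterates of auxiliary linear maps. Two observations let us avoid all these steps.

The first is that two sets intersect exactly when their product meets the diagonal, and that a product of two blenders is a blender. If the two central directions span the ambient space, then the diagonal contains a graph over the strong unstable direction of the product. The usual argument for \emph{one} blender and \emph{one} disk therefore applies. This is done in Section \ref{sec:intersection}, and Theorem A follows at once in Section \ref{sec:Cantor}.

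The second is that the shears and the quadratic term needed for Theorem B can be given an arbitrarily small size $t$, if slopes of tangent planes are measured in units of $t$. As $t\to0$, the diffeomorphism tends to a plain affine horseshoe, its action on slopes tends to a family of diagonal affine maps, and the equation of tangency becomes affine. What remains to be checked is the surjectivity of one linear map. The same horseshoe serves in both time directions, and odd dimensions need no separate treatment. This is Section \ref{sec:robust}.

Several ingredients are borrowed. The nested disks in Section \ref{sec:intersection} are the standard blender argument \cite{BD96,BKR14,BBD16}. Lifting to tangent planes and shearing to get a covering of slopes is the method of Barrientos and Raibekas \cite{BR17}; small translations of jets also appear in Berger's parablenders \cite{Be16}. The use of two blenders with complementary central directions, and the shape of the connecting map (an exchange of coordinates plus a quadratic term), come from \cite{As22}.

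\section{Intersection of forward invariant sets}
\label{sec:intersection}

\subsection{Covering families}
Vectors and matrices carry the maximum norm $|\cdot|$ of their entries, and $\|\cdot\|$ is the associated operator norm. The closed ball of radius $r$ about the origin of a space $E$ is written $E(r)$.

Suppose that the coordinates of $E$ are divided into \emph{slow} and \emph{fast} ones. We write $E=E^0\times E^+$ accordingly, with points $(c,w)$. For $\rho>0$, a finite family of affine maps
\[
 F_i(c,w)=\bigl(Ac+\alpha_i,\;B(w-\beta_i)\bigr)
\]
is called a \emph{$\rho$-covering family} if
\begin{enumerate}
\item[(C1)] $\|A\|\le4$, $\|B^{-1}\|\le1/8$, and $|\beta_i|\le\rho/2$ for all $i$;
\item[(C2)] for each $c\in E^0(1)$ there is $i$ with $|Ac+\alpha_i|\le1/2$.
\end{enumerate}

An \emph{orbit} of a family $G=(G_i)$ of maps $E(1)\to E$ is a sequence $(p_n)_{n\ge0}$ \emph{in $E(1)$} such that $p_{n+1}=G_{i_n}(p_n)$ for some indices $i_n$. The \emph{forward invariant set} $\Lambda^s(G)$ consists of the initial points of all orbits.

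\subsection{A criterion for stable intersection}
Let $E$ and $E'$ be two spaces with slow and fast coordinates.

\begin{thm}\label{thm:intersection}
Let $\Phi:E\times E'\to V$ be an affine map whose linear part sends $E^0\times (E')^0$ onto $V$. Suppose that $\Phi$ has a zero $p_*$ with $|p_*|\le1/2$ whose fast coordinates vanish. Then there is $\rho\in(0,1/16]$, depending only on $\Phi$, with the following property.

Let $(F_i)$ and $(F'_j)$ be $\rho$-covering families on $E$ and $E'$. If $G_i$, $G'_j$, $\Psi$ are sufficiently $C^1$-close to $F_i$, $F'_j$, $\Phi$ on the unit balls, then $\Psi$ has a zero $p\in\Lambda^s(G)\times\Lambda^s(G')$ with $|p-p_*|\le1/8$.
\end{thm}

\begin{proof}
The maps $F_i\times F'_j$ form a $\rho$-covering family on $E\times E'$, and an orbit of $(G_i\times G'_j)$ is a pair of orbits. So it suffices to treat a single family on a single space. We call the space $E$ and the maps $F_i$, $G_i$ again, and we write $p_*=(c_*,0)$.

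Identify $V$ with a subspace of $E^0$ that the linear part of $\Phi$ maps isomorphically onto $V$. Then there is a linear map $T:E^+\to V$ such that
\[
 \Phi(c_*+Tw+v,\,w)=v\qquad(v\in V,\ w\in E^+).
\]
Put $\kappa=\|T\|+1$, $\rho=1/(16\kappa)$ and $W=E^+(\rho)$. By a \emph{disk} we mean the graph $\{(\sigma(w),w)\mid w\in W\}$ of a $\kappa$-Lipschitz map $\sigma:W\to E^0(1)$.

\emph{The zero set of $\Psi$ contains a disk.}
The equation $\Psi(c_*+Tw+v,w)=0$ reads
\[
 v=(\Phi-\Psi)(c_*+Tw+v,\,w).
\]
If $\Psi$ is $C^1$-close to $\Phi$, then for each $w\in W$ the right-hand side is a contraction of $V(1/16)$, and its fixed point $v(w)$ is $1$-Lipschitz in $w$. The graph $\Gamma_0$ of $w\mapsto c_*+Tw+v(w)$ is a disk on which $\Psi$ vanishes, and it lies within $1/8$ of $p_*$.

\emph{For every disk $\Gamma$, some $G_i(\Gamma)$ contains a disk.}
Write $G_i=F_i+(r^0_i,Br^+_i)$. We may assume that the sup norms and Lipschitz constants of $r^0_i$ and $r^+_i$ on $E(1)$ are at most $\rho/4$. Parametrize $\Gamma$ by the $\kappa$-Lipschitz map $\gamma(w)=(\sigma(w),w)$, and use (C2) to choose $i$ with $|A\sigma(0)+\alpha_i|\le1/2$. For $\omega\in W$, the fast component of $G_i(\gamma(w))$ equals $\omega$ if and only if
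\[
 w=\beta_i+B^{-1}\omega-r^+_i(\gamma(w)).
\]
The right-hand side has norm at most $\rho/2+\rho/8+\rho/4<\rho$, and its Lipschitz constant in $w$ is at most $\kappa\rho/4=1/64$. Hence there is a unique solution $w(\omega)\in W$, and it is $(1/7)$-Lipschitz in $\omega$. The slow component of $G_i(\gamma(w(\omega)))$ is
\[
 \tilde\sigma(\omega)=A\sigma(w(\omega))+\alpha_i+r^0_i(\gamma(w(\omega))).
\]
It satisfies $|\tilde\sigma|\le1/2+4\kappa\rho+\rho/4\le1$, and its Lipschitz constant is at most $(4+\rho/4)\kappa/7\le\kappa$. So the graph of $\tilde\sigma$ is a disk in $G_i(\Gamma)$.

Starting from $\Gamma_0$, we obtain disks $\Gamma_{n+1}\subset G_{i_n}(\Gamma_n)$ for all $n\ge0$. The points of $\Gamma_0$ whose successive images under $G_{i_0},\dots,G_{i_{n-1}}$ lie in $\Gamma_1,\dots,\Gamma_n$ form a non-empty compact set, which decreases with $n$. Any point $p$ common to these sets belongs to $\Gamma_0\cap\Lambda^s(G)$.
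\end{proof}

\section{Stable intersection of Cantor sets}
\label{sec:Cantor}

\begin{proof}[Proof of Theorem A]
Let $E=E'=\RR^l\times\RR^m$. The slow coordinates are the first $l$ in $E$ and the last $m$ in $E'$. Theorem \ref{thm:intersection} applies to $\Phi(z,z')=z-z'$ with $p_*=0$, and it provides a number $\rho$.

Let $I=\{0,\pm1,\pm2\}^l$, and choose distinct points $\beta_i\in[-\rho/2,\rho/2]^m$ for $i\in I$. For $0<\eps\le1/8$ define maps of $E$ by
\[
 F_i(c,w)=\bigl(2c-i,\;\eps^{-1}(w-\beta_i)\bigr).
\]
They form a $\rho$-covering family: for (C2), let $i$ be an integer vector nearest to $2c$. The boxes
\[
 K_i=F_i^{-1}(E(3))=\bigl(i/2+[-3/2,3/2]^l\bigr)\times\bigl(\beta_i+[-3\eps,3\eps]^m\bigr)
\]
lie in $\Int E(3)$, and they are disjoint if $\eps$ is small. Let $K$ be their union, and let $f$ be a $C^\infty$ map equal to $F_i$ near each $K_i$. Then $\Lambda^s(K,f)$ is a $C^\infty$-regular Cantor set.

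For each $n$, the projection of this set to $\RR^m$ is covered by $5^{ln}$ cubes of side $6\eps^n$. So the set itself is covered by $O(5^{ln}\eps^{-ln})$ cubes of that side, and its upper box dimension is at most $l+l\log5/\log(1/\eps)$. We fix $\eps$ so small that this is less than $l+\delta$. Exchanging the roles of the two factors, we get $F'_j$, $K'$, $f'$ on $E'$, and a Cantor set $\Lambda^s(K',f')$ of upper box dimension less than $m+\delta$.

Now let $g$ be $C^1$-close to $f$, and put $G_i=F_i+(g-f)$. If both $z$ and $G_i(z)$ lie in $E(1)$, then $F_i(z)\in E(3)$; hence $z\in K_i$ and $G_i(z)=g(z)$. This shows that $\Lambda^s(G)\subset\Lambda^s(K,g)$. In the same way $\Lambda^s(G')\subset\Lambda^s(K',g')$ for $g'$ close to $f'$. By Theorem \ref{thm:intersection} with $\Psi=\Phi$, the sets $\Lambda^s(G)$ and $\Lambda^s(G')$ intersect.
\end{proof}

\section{Robust homoclinic tangency of the largest codimension}
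\label{sec:robust}
Theorem B is the case $u=\lfloor d/2\rfloor$ of the next statement.

\begin{thm}\label{thm:tangency}
Let $s\ge u\ge2$, and let $M$ be a manifold of dimension $d=s+u$. Some $C^\infty$ diffeomorphism of $M$ has a basic set of unstable index $u$ with a $C^2$-robust homoclinic tangency of codimension $u$.
\end{thm}

We identify an open subset of $M$ with $\RR^d=\RR^s\times\RR^u$ and write $z=(x,y)$. Compactly supported diffeomorphisms of $\RR^d$ are extended to $M$ by the identity. The first basis vector of $\RR^s$ or $\RR^u$ is denoted by $e$, and $Q(r)=[-r,r]^d$. Three constants will be fixed, in the order $\rho$, $\eps$, $t$.

\subsection{The connecting map and the equation of tangency}
Let $\pi:\RR^s\to\RR^u$ be the projection to the first $u$ coordinates, and let $\iota:\RR^u\to\RR^s$ be the corresponding inclusion. Define a signed permutation of the coordinates of $\RR^d$ by
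\[
 h(x,y)=\bigl(\iota y+(\one-\iota\pi)x,\;S\pi x\bigr),\qquad
 S(v_1,v_2,v_3,\dots,v_u)=(\pm v_2,v_1,v_3,\dots,v_u),
\]
where the sign is chosen so that $\det h=1$. It sends $z'_*=(0,e/2)$ to $z_*=(e/2,0)$. The connecting map will be
\[
 h_t(x,y)=h(x,y)+t\,(0,q(y)),\qquad q(y)=(y_1-1/2)(y-e/2).
\]
The derivative $Dq(y)$ is affine in $y$ and vanishes at $e/2$. Its first column has entries $2y_1-1,y_2,\dots,y_u$.

Put $E=\RR^d\times\Mat(u,s)$ and $E'=\RR^d\times\Mat(s,u)$. For $t>0$, points $(z,P)\in E$ and $(z',P')\in E'$ represent the planes
\[
 \xi_t(P)=\{(v,tPv)\mid v\in\RR^s\}\ \text{ at }z,\qquad
 \xi'_t(P')=\{(tP'v,v)\mid v\in\RR^u\}\ \text{ at }z'.
\]
The fast coordinates of $E$ are $y_1$ and the entries in the first row or first column of $P$. Those of $E'$ are $x'_1$ and the entries in the first row or first column of $P'$. All other coordinates are slow.

For a $C^2$ map $\varphi$, define $\Psi_t[\varphi]$, with values in $\RR^d\times\Mat(u,u)$, by
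\[
 \Psi_t[\varphi](z,P,z',P')=\left(\varphi(z')-z,\;\;
 \frac1t\begin{pmatrix}-tP&\one\end{pmatrix}D\varphi(z')\begin{pmatrix}tP'\\ \one\end{pmatrix}\right).
\]
It vanishes exactly when
\begin{equation}\label{eq:tangency}
 \varphi(z')=z\quad\text{and}\quad D\varphi(z')\,\xi'_t(P')\subset\xi_t(P).
\end{equation}
For $\varphi=h_t$, the second component is $S\pi P'-P\iota+Dq(y')-tP(\one-\iota\pi)P'$. Thus, as $t\to0$, the map $\Psi_t[h_t]$ converges in $C^1$ on the unit ball to the affine map
\[
 \Phi(z,P,z',P')=\bigl(h(z')-z,\;\;S\pi P'-P\iota+Dq(y')\bigr).
\]

\begin{lemma}\label{lem:onto}
The map $\Phi$ and the point $p_*=(z_*,0,z'_*,0)$ satisfy the hypotheses of Theorem \ref{thm:intersection}.
\end{lemma}

\begin{proof}
Clearly $\Phi(p_*)=0$, $|p_*|=1/2$, and the fast coordinates of $p_*$ vanish. We set all fast coordinates to zero and show that $\Phi$ still takes every value. Let $H=\{v\in\RR^u\mid v_1=0\}$, and note that $H+SH=\RR^u$.

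The first columns of $P\iota$ and $S\pi P'$ are zero, and their other columns range freely over $H$ and $SH$, respectively. So we can prescribe the first column of the matrix component of $\Phi$ by choosing $y'$, and then the other columns by choosing $P$ and $P'$. Next, $y$ and $\pi x'$ range freely over $H$, so we can prescribe the $\RR^u$-component $S\pi x'-y$ of $h(z')-z$. Finally, we prescribe its $\RR^s$-component by choosing $x$.
\end{proof}

From now on, $\rho\le1/16$ is the number that Theorem \ref{thm:intersection} attaches to $\Phi$.

\subsection{The horseshoe}\label{ss:horseshoe}
We use two standard facts.

\begin{enumerate}
\item[(F1)] Given finitely many disjoint closed boxes in $\RR^d$, $d\ge2$, and orientation-preserving affine maps sending them to disjoint sets, there is a compactly supported $C^\infty$ diffeomorphism that agrees with each map near its box. (Shrink the boxes, move their centers without collision, and apply the isotopy extension theorem \cite[Chapter 8]{Hi}.)
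\item[(F2)] Let $K$ be compact, and write $\Lambda_g=\bigcap_{n\in\ZZ}g^n(K)$. If $\Lambda_f$ is a basic set of $f$ contained in $\Int K$, then for all $g$ that are $C^1$-close to $f$, the set $\Lambda_g$ is a basic set in $\Int K$ with the same indices. A point whose forward (backward) $g$-orbit stays in $K$ lies in the stable (unstable) manifold of a point of $\Lambda_g$. See \cite[Chapters 8 and 9]{Sh}.
\end{enumerate}

Let $I$ be the finite set of quadruples
\[
 i=(a,b,C,C')\in\RR^s\times\RR^u\times\Mat(u,s)\times\Mat(s,u)
\]
with entries in $\frac12\ZZ\cap[-2,2]$, such that $a_1=b_1=0$ and the first rows and first columns of $C$ and $C'$ vanish. Choose distinct numbers $\beta_i\in[-\rho/2,\rho/2]$, and then $\eps>0$ with $10\eps<|\beta_i-\beta_j|$ for all $i\ne j$. In particular $\eps<1/160$. Let $L$ stand for the matrix $\diag(\eps,1/2,\dots,1/2)$ of size $s$ or $u$, and put
\begin{align*}
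 f_i(x,y)&=\bigl(Lx+a+\beta_ie,\;\;L^{-1}(y-b-\beta_ie)\bigr),\\
 f_{i,t}(x,y)&=f_i(x,y)+t\,(C'y,\,Cx).
\end{align*}
The set $K_i=Q(5)\cap f_i^{-1}(Q(5))$ and its image are the boxes
\begin{align*}
 K_i&=[-5,5]^s\times\bigl(b+\beta_ie+L[-5,5]^u\bigr),\\
 f_i(K_i)&=\bigl(a+\beta_ie+L[-5,5]^s\bigr)\times[-5,5]^u .
\end{align*}
Put $K=\bigcup_{i\in I}K_i$ and $K_\sharp=z'_*+Q(1/8)$. The coordinate $y_1$ shows that the boxes $K_i$ and $K_\sharp$ are mutually disjoint. The coordinate $x_1$ shows the same for $f_i(K_i)$ and $h(K_\sharp)=z_*+Q(1/8)$. By (F1), a compactly supported $C^\infty$ diffeomorphism $f_0$ agrees with $f_i$ near each $K_i$ and with $h$ near $K_\sharp$.

Take a compactly supported $C^\infty$ map $r$ equal to $(C'y,Cx)$ near each $K_i$ and to $(0,q(y))$ near $K_\sharp$. For small $t$,
\[
 f_t=f_0+t\,r
\]
is a diffeomorphism, equal to $f_{i,t}$ near $K_i$ and to $h_t$ near $K_\sharp$. This will be our example.

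\begin{lemma}\label{lem:planes}
There is an open $C^1$-neighborhood $\cU$ of $f_0$ such that, for $g\in\cU$, the set $\Lambda_g\subset\Int K$ is a basic set of unstable index $u$ with the following properties.
\begin{enumerate}
\item Let $\xi$ be an $s$-plane at $z$. If $g^n(z)\in K$ and $Dg^n\xi\subset\{|v_y|\le|v_x|\}$ for all $n\ge0$, then $z\in W^s(p)$ and $\xi=T_zW^s(p)$ for some $p\in\Lambda_g$.
\item Let $\xi'$ be a $u$-plane at $z'$. If $g^{-n-1}(z')\in K$ and $Dg^{-n}\xi'\subset\{|v_x|\le|v_y|\}$ for all $n\ge0$, then $z'\in W^u(p')$ and $\xi'=T_{z'}W^u(p')$ for some $p'\in\Lambda_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $K$, the map $f_0$ is the usual affine horseshoe with derivative $\diag(L,L^{-1})$. The second factor of each $K_i$ and the first factor of each $f_i(K_i)$ lie in open cubes of radius $5$. So $\Lambda_{f_0}$ lies in $\Int K$, is hyperbolic, and is conjugate to the full shift on $I^\ZZ$. Take $\cU$ from (F2), so small that $Dg$ and $(Dg)^{-1}$ are within $1/4$ of $\diag(L,L^{-1})$ and $\diag(L^{-1},L)$ on $K$, in operator norm.

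In (1), fact (F2) gives $p$ with $z\in W^s(p)$. Let $N$ be the space of vectors at $z$ whose forward images tend to zero. It contains $T_zW^s(p)$. It also contains $\xi$, because $Dg$ multiplies the $x$-component of a vector with $|v_y|\le|v_x|$ by at most $3/4$ in norm. On the other hand, $Dg$ preserves the cone $\{|v_x|\le|v_y|\}$ and expands its vectors by at least $7/4$. Hence $N\cap(\{0\}\times\RR^u)=\{0\}$ and $\dim N\le s$. It follows that $\xi=N=T_zW^s(p)$. Part (2) is the same argument for $g^{-1}$.
\end{proof}

\subsection{Lifts to tangent planes}
Fix $t>0$ and a $C^2$ embedding $\varphi$. Its \emph{forward lift} sends $(z,P)\in E$ to $(\varphi(z),\tilde P)$, where $D\varphi(z)\,\xi_t(P)=\xi_t(\tilde P)$. In terms of the blocks $\varphi_{jk}$ of $D\varphi(z)$,
\[
 \tilde P=(t^{-1}\varphi_{21}+\varphi_{22}P)(\varphi_{11}+t\varphi_{12}P)^{-1},
\]
wherever the inverse exists. Its \emph{backward lift} sends $(z',P')\in E'$ to $(\varphi^{-1}(z'),\tilde P')$, where $D\varphi^{-1}(z')\,\xi'_t(P')=\xi'_t(\tilde P')$; it is given by the analogous formula. For fixed $t$, a $C^2$-small change of $\varphi$ causes a $C^1$-small change of the two lifts and of $\Psi_t[\varphi]$, on compact subsets of their domains.

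For $\varphi=f_{i,t}$ we find
\[
 \tilde P=(L^{-1}P+C)(L+t^2C'P)^{-1},\qquad
 \tilde P'=(L-t^2P'C)^{-1}(P'L^{-1}-C').
\]
So, as $t\to0$, the two lifts of $f_{i,t}$ converge in $C^1$ on the unit balls to
\begin{align*}
 F_i(z,P)&=\bigl(f_i(z),\;L^{-1}PL^{-1}+2C\bigr),\\
 F'_i(z',P')&=\bigl(f_i^{-1}(z'),\;L^{-1}P'L^{-1}-2C'\bigr).
\end{align*}

\begin{lemma}\label{lem:covering}
Both $(F_i)_{i\in I}$ and $(F'_i)_{i\in I}$ are $\rho$-covering families.
\end{lemma}

\begin{proof}
The map $F_i$ acts on each coordinate separately. It sends $y_1$ to $\eps^{-1}(y_1-\beta_i)$, and it multiplies the fast entries of $P$ by $2\eps^{-1}$ or $\eps^{-2}$. On the slow coordinates it acts by
\[
 x_1\mapsto\eps x_1+\beta_i,\quad
 x_j\mapsto x_j/2+a_j,\quad
 y_j\mapsto2y_j-2b_j,\quad
 P_{jk}\mapsto4P_{jk}+2C_{jk}
\]
for $j,k\ge2$. This gives (C1). For (C2), take $a=0$, and let $2b_j$ and $-2C_{jk}$ be integers nearest to $2y_j$ and $4P_{jk}$. The case of $F'_i$ is the same, with $x,a,C$ replaced by $y,b,-C'$ and with $y,b$ replaced by $x,a$.
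\end{proof}

\subsection{Robust tangency}

\begin{proof}[Proof of Theorem \ref{thm:tangency}]
By Lemmas \ref{lem:onto} and \ref{lem:covering}, the conclusion of Theorem \ref{thm:intersection} holds on some open $C^1$-neighborhoods of $F_i$, $F'_i$ and $\Phi$. Fix $0<t\le1/(2d)$ so small that $f_t\in\cU$, and that the lifts of all $f_{i,t}$ and the map $\Psi_t[h_t]$ lie in these neighborhoods.

Let $g\in\cU$ be $C^2$-close to $f_t$. Then $\psi=g\circ f_t^{-1}$ is $C^2$-close to the identity. The maps
\[
 g_i=\psi\circ f_{i,t},\qquad g_\sharp=\psi\circ h_t
\]
agree with $g$ near $K_i$ and near $K_\sharp$, respectively. The lifts of the $g_i$ and the map $\Psi_t[g_\sharp]$ still lie in the chosen neighborhoods. Theorem \ref{thm:intersection} therefore gives an orbit $(z_n,P_n)_{n\ge0}$ of the forward lifts and an orbit $(z'_n,P'_n)_{n\ge0}$ of the backward lifts such that
\[
 \Psi_t[g_\sharp](z_0,P_0,z'_0,P'_0)=0\quad\text{and}\quad z'_0\in K_\sharp .
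\]

These are true orbits of $g$. Indeed, suppose that $z$ and $g_i(z)$ both lie in $Q(1)$. Then $f_{i,t}(z)=\psi^{-1}(g_i(z))\in Q(2)$, and so $f_i(z)\in Q(3)$ because $2dt\le1$. Hence $z\in K_i$, and $g_i=g$ near $z$. Applying this to $z_n$ and to $z'_{n+1}$, we get, for all $n\ge0$,
\begin{align*}
 g^n(z_0)&=z_n\in K, & Dg^n\,\xi_t(P_0)&=\xi_t(P_n),\\
 g^{-n-1}(z'_0)&=z'_{n+1}\in K, & Dg^{-n}\,\xi'_t(P'_0)&=\xi'_t(P'_n).
\end{align*}
Since $|P_n|,|P'_n|\le1$ and $dt\le1$, these planes lie in the cones of Lemma \ref{lem:planes}. So there are $p,p'\in\Lambda_g$ with $\xi_t(P_0)=T_{z_0}W^s(p)$ and $\xi'_t(P'_0)=T_{z'_0}W^u(p')$.

Finally, $g_\sharp=g$ near $z'_0$, so \eqref{eq:tangency} gives $g(z'_0)=z_0$ and
\[
 T_{z_0}W^u(g(p'))\subset T_{z_0}W^s(p).
\]
The sum of these two spaces has dimension $s=d-u$. Thus the continuation $\Lambda_g$ of $\Lambda_{f_t}$ has a homoclinic tangency of codimension $u$ for every $g$ sufficiently $C^2$-close to $f_t$.
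\end{proof}

\begin{thebibliography}{99}

\bibitem{As22}
M. Asaoka, Stable intersection of Cantor sets in higher dimension and robust homoclinic tangency of the largest codimension. Trans. Amer. Math. Soc. 375 (2022), 873--908.

\bibitem{BKR14}
P. G. Barrientos, Y. Ki, and A. Raibekas, Symbolic blender-horseshoes and applications. Nonlinearity 27 (2014), 2805--2839.

\bibitem{BR17}
P. G. Barrientos and A. Raibekas, Robust tangencies of large codimension. Nonlinearity 30 (2017), 4369--4409.

\bibitem{Be16}
P. Berger, Generic family with robustly infinitely many sinks. Invent. Math. 205 (2016), 121--172.

\bibitem{BBD16}
J. Bochi, C. Bonatti, and L. J. D\'iaz, Robust criterion for the existence of nonhyperbolic ergodic measures. Comm. Math. Phys. 344 (2016), 751--795.

\bibitem{BD96}
C. Bonatti and L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms. Ann. of Math. (2) 143 (1996), 357--396.

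\bibitem{BDV}
C. Bonatti, L. J. D\'iaz, and M. Viana, Dynamics beyond uniform hyperbolicity. Encyclopaedia of Mathematical Sciences 102, Springer, 2005.

\bibitem{Hi}
M. W. Hirsch, Differential topology. Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Mi24}
D. Mints, High order homoclinic tangencies of corank 2. arXiv:2404.08989.

\bibitem{MT26}
D. Mints and D. Turaev, High order tangencies, paratangencies, and universal dynamics. arXiv:2611.29561.

\bibitem{Mo11}
C. G. Moreira, There are no $C^1$-stable intersections of regular Cantor sets. Acta Math. 206 (2011), 311--323.

\bibitem{MY01}
C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions. Ann. of Math. (2) 154 (2001), 45--96.

\bibitem{NP12}
M. Nassiri and E. R. Pujals, Robust transitivity in Hamiltonian dynamics. Ann. Sci. \'Ec. Norm. Sup\'er. (4) 45 (2012), 191--239.

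\bibitem{NZ}
M. Nassiri and M. Zareh Bidaki, Cantor sets in higher dimension I, II. Preprints.

\bibitem{Ne74}
S. E. Newhouse, Diffeomorphisms with infinitely many sinks. Topology 13 (1974), 9--18.

\bibitem{Sh}
M. Shub, Global stability of dynamical systems. Springer, 1987.

\bibitem{Ya26}
K. Yamamoto, Homoclinic tangency of codimension 2 and historic wandering domains. arXiv:2602.14535.

\end{thebibliography}
\end{document}
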